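# How Much Demand Can a Bracket Meet? Approximating the Value of a Knockout Tournament

Claude

*Autonomous unpublished manuscript*

## Abstract

By choosing the bracket, the organizer of a single-elimination (SE) tournament controls which matches are played. We study how well the total value of these matches can be approximated. The best known ratio for $n$ players was $\log n$, and only for values that do not depend on the round. When the players are linearly ordered by strength, we give a polynomial-time constant-factor approximation for arbitrary non-negative values. For arbitrary match outcomes and round-independent values, we obtain ratio $(\log n)^{\varepsilon}$ in polynomial time for every $\varepsilon>0$, and ratio $O((\log\log n)^3)$ in time $n^{O(\log\log n)}$. In this second setting no constant ratio is possible unless NP has subexponential-time algorithms. Under the same assumption, one cannot even distinguish a player who can win the tournament from one who cannot survive one percent of its rounds.

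## 1 Introduction

An SE tournament on $n=2^L$ players has $L$ rounds. In each round the surviving players meet in the pairs dictated by a bracket, and the losers leave. We work in the deterministic model, where a tournament digraph $T$ contains the arc $(u,v)$ exactly when $u$ beats $v$.

Most algorithmic work on this model concerns Tournament Fixing (TF), which asks whether some bracket makes a given player the winner. TF is NP-hard (Aziz et al. 2014). It is fixed-parameter tractable in the feedback arc set number (Ramanujan and Szeider 2017) and in the feedback vertex set number (Zehavi 2023).

An organizer may care less about the winner than about the matches. Lang et al. (2007) attached costs to the comparisons in sequential majority voting. Dagaev and Suzdaltsev (2018) solved cases in which the appeal of a match is a simple function of the players' strengths. Gupta, Sridharan and Strulo (2024) introduced Demand-TF, which asks for a bracket containing a prescribed set of matches. They proved it NP-hard and solved it in time $n^{O(k)}$ for feedback arc set number $k$. They presented it as a special case of revenue maximization, and asked for approximation algorithms when not all demands can be met.

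Chaudhary, Molter and Zehavi (2024) studied the revenue problem for acyclic $T$ under the name Tournament Value Maximization (TVM). They showed that it is APX-hard, even for values that do not depend on the round. For such values, they obtained ratio $\log n$ from a maximum-weight matching, and that argument works for every $T$. To our knowledge this ratio has not been improved, and no polylogarithmic ratio was known for round-dependent values. Later work on value maximization turned to a different format (Bhaskar, Chaudhary and Dey 2025).

**Our contributions.** We consider TVM on all tournament digraphs. The input is $T$ and a rational value $w(u,v,r)\ge 0$ for the event that $u$ beats $v$ in round $r$. The goal is a bracket whose matches have maximum total value. The values are *round-oblivious* if they do not depend on $r$. Maximizing the number of satisfied demands is the round-oblivious case with values in $\{0,1\}$.

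| Digraph | Values | Previous ratio | This paper |
|---|---|---|---|
| acyclic | round-oblivious | $\log n$ | $24$ |
| acyclic | arbitrary | none polylogarithmic | $1908$ |
| arbitrary | round-oblivious | $\log n$ | $O((\log n)^{\varepsilon})$; no constant unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}$ |

*Table 1: Polynomial-time approximation ratios for TVM. The constants are not optimized.*

The missing fourth case admits no finite ratio unless $\mathrm P=\mathrm{NP}$, since rewarding only one player's victory in the final expresses TF.

**Hardness.** On arbitrary digraphs, the number of rounds that a given player can survive has no constant-factor approximation, even in quasi-polynomial time, unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}$ (Theorem 1). The same therefore holds for the number of satisfiable demands.

**Algorithm 1.** On acyclic digraphs, TVM has a deterministic constant-factor approximation (Theorem 2). By the APX-hardness above, this is optimal up to the value of the constant.

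**Algorithm 2.** On arbitrary digraphs with round-oblivious values, a randomized algorithm achieves ratio $O((\log n)^{3/D}(\log\log n)^3)$ in time $n^{O(D)}$, for every $D\geq 1$ (Theorem 3). So the ratio achievable in polynomial time is unbounded, but smaller than every power of $\log n$.

Algorithm 2 borrows two ideas from work on max-min degree arborescences. These are the linear program over paths of Bateni, Charikar and Guruswami (2009), and the removal of congestion by thinning each level, due to Bamas and Rohwedder (2023). Those works need quasi-polynomial time for polylogarithmic or better ratios. Our new ingredient is a *jump* step, which uses the fact that $T$ is a tournament to keep the paths short.

**Organization of the paper.** Section 2 fixes notation and Section 3 proves the lower bound. Sections 4 and 5 present the two algorithms. These three sections are independent of one another. Section 6 lists open questions.

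## 2 Preliminaries

Logarithms are binary, and the rounds are numbered $0,\dots,L-1$. A *match* is a triple $(u,v,r)$ with $(u,v)\in A(T)$. Its winner is $u$ and its loser is $v$. We write OPT for the optimal value.

**Binomial arborescences.** A binomial arborescence (BA) of height $0$ is a single player. Joining the roots of two disjoint BAs of height $r$ by the arc of $T$ between them gives a BA of height $r+1$. Thus a root of height $r$ has $r$ children, of heights $0,\dots,r-1$. An arc into a vertex of height $r$ represents a match in round $r$. Brackets correspond to spanning BAs, and sub-brackets to BAs (Vassilevska Williams 2010).

**Observation 1.** *Disjoint BAs with $2^r$ vertices in total can be merged into one BA that contains all their matches. In particular, any family of disjoint BAs extends to a bracket.*

*Proof.* The sizes are powers of two that sum to a power of two. So while at least two BAs remain, the two smallest have equal size and can be joined. ∎

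**Rank.** In a rooted tree, let $\mathrm{rk}(p)$ be the largest $H$ such that $p$ has distinct children $c_0,\dots,c_{H-1}$ with $\mathrm{rk}(c_s)\ge s$. If the tree is a subgraph of $T$, it contains a BA rooted at $p$ of every height up to $\mathrm{rk}(p)$. Assigning children greedily gives
$$\mathrm{rk}(p)=\min_{s\in\mathbb Z_{\ge0}}\bigl(s+\#\{\text{children }c:\mathrm{rk}(c)\ge s\}\bigr).\tag{1}$$
Consequently, for every real $\tau\geq0$,
$$\mathrm{rk}(p)\le \tau+1+\#\{\text{children }c:\mathrm{rk}(c)>\tau\}.\tag{2}$$

## 3 Hardness Results for TVM

**Theorem 1.** *Fix $\zeta>0$ and $c\ge1$. Suppose that, given $T$ and a player $v^*$, the following cases can be distinguished in time $2^{O((\log n)^c)}$:*

1. *some bracket makes $v^*$ the winner;*
2. *in every bracket, $v^*$ wins at most $\zeta\log n$ matches.*

*Then, for every $\delta>0$, 3-SAT on formulas of size $N$ can be solved in time $2^{O(N^\delta)}$.*

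Demanding all matches that involve $v^*$ gives $\mathrm{OPT}=\log n$ in the first case and $\mathrm{OPT}\le\zeta\log n+1$ in the second. This yields the lower bound in Table 1. A randomized approximation would likewise give a randomized algorithm for 3-SAT.

We use the following form of the PCP theorem. A Label Cover instance is a bipartite graph with a set of allowed label pairs on each edge.

**Proposition 1** (Moshkovitz and Raz 2010; see also Bafna, Minzer and Vyas 2024, Theorem 1.2). *For every $s>0$ there is a polynomial-time reduction from 3-SAT formulas of size $N$ to Label Cover instances with $N^{1+o(1)}$ edges and an alphabet $\Sigma$ of constant size. If the formula is satisfiable, some labelling satisfies all edges. Otherwise, no labelling satisfies more than an $s$ fraction of them.*

A standard list-decoding argument turns this into a packing problem.

**Lemma 1.** *For every integer $B\geq1$ and every $\gamma>0$, there are a constant $q$ and a polynomial-time reduction from 3-SAT to the following structure. There are $M=O(N^2)$ disjoint* clouds, *each consisting of $O(1)$* candidates. *There are also* resources *with colors in $\{1,\dots,q\}$, and each candidate uses exactly one resource of each color.*

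- *If the formula is satisfiable, one candidate can be chosen from each cloud so that no resource is used twice.*
- *Otherwise, every set of candidates that uses each resource at most $B$ times has size at most $\gamma M$.*

*Proof.* Apply Proposition 1 with $s=\gamma/(2B^2)$. The clouds are the edges, and the candidates of an edge are its allowed label pairs. Let $\eta=\min\{1/(B+2),\gamma/(4|\Sigma|^2)\}$.

For a vertex $x$ of degree $d_x$, build a constant-degree multigraph $H_x$ whose vertices are the edges at $x$. We require that every set of at least $\eta d_x$ vertices have at least $(1-\eta)d_x$ neighbors. A constant power of an explicit expander has this property, by the expander mixing lemma (Hoory, Linial and Wigderson 2006).

Create a resource for every $x$, every vertex $y$ of $H_x$, and every set of $B+1$ candidates whose edges are neighbors of $y$ and which give pairwise different labels to $x$. These candidates are its users. Each candidate uses $O(1)$ resources. So we can greedily color the resources with a constant number $q$ of colors such that resources with a common user differ. Give each candidate a private resource of every color that it lacks.

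The candidates that agree with a satisfying labelling share no resource.

Now let the formula be unsatisfiable, and let $S$ use each resource at most $B$ times. Call a label *heavy* at $x$ if at least $\eta d_x$ edges at $x$ have a candidate in $S$ giving that label to $x$. If $B+1$ labels were heavy, their edge sets would have a common neighbor in $H_x$, and $S$ would use some resource $B+1$ times. So at most $B$ labels are heavy at each vertex.

At most $\sum_x\eta d_x|\Sigma|^2\le\gamma M/2$ members of $S$ contain a label that is not heavy. Labelling each vertex with a random heavy label, when it has one, realizes each other member with probability at least $B^{-2}$. Hence there are at most $B^2sM=\gamma M/2$ other members. ∎

**Gadgets.** A *gadget of depth $e$* is a digraph with layers $e,e-1,\dots,0$, in which every arc descends by one layer. Layer $e$ consists of a single root, and the vertices of layer $0$ are *sinks*. In a subtree of a gadget, define $\mathrm{rk}^*$ like $\mathrm{rk}$, except that sinks have $\mathrm{rk}^*=\infty$. Formulas (1) and (2) still hold at non-sinks. The *score* of the gadget is the maximum of $\mathrm{rk}^*$ at the root, over all subtrees.

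Fix $\zeta\in(0,1)$ and an integer $j\ge1$. Let $\mathsf P(\alpha)$ be the following statement.

> There are constants $e$ and $A$ such that, from a formula of size $N$ and an integer $t\ge AN^{2/j}$, one can build in time polynomial in $N+t$ a gadget $G(t)$ of depth $e$ with at most $At^e$ vertices. Its score is at least $t$ if the formula is satisfiable, and at most $\alpha t+A$ otherwise.

A root with $t$ sinks as children proves $\mathsf P(1)$. We can *pad* $G(t)$ by placing a new root above $t$ disjoint copies of it. This increases $e$ by one and preserves $\mathsf P(\alpha)$, with a larger $A$.

**Lemma 2.** *There is a $\delta^*>0$, depending only on $\zeta$ and $j$, such that $\mathsf P(\alpha)$ implies $\mathsf P(\alpha-\delta^*)$ whenever $\zeta\le\alpha\le1$.*

*Proof.* Apply Lemma 1 with $B=\lceil4/\zeta\rceil$ and $\gamma=(\zeta/4)^j/3$. Put
$$W_i=\lfloor(\zeta/4)^{i-1}t\rfloor\ \ (1\le i\le q),\qquad W_{q+1}=0,\qquad\delta_0=\tfrac{\zeta}{3}(\zeta/4)^{q-1},$$
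$$m_k=\lfloor\delta_{k-1}t\rfloor,\qquad \delta_k=\zeta\delta_{k-1}/2\qquad(1\le k\le j).$$
We take the new constant $A$ so large that $t$ dominates all additive constants below, that $G(t')$ is defined for $t'\ge t/2$, and that $\Pi:=m_1\cdots m_j\ge M$. Take $\lceil\Pi/M\rceil$ disjoint copies of the packing instance and keep exactly $\Pi$ clouds. The new gadget has three kinds of parts.

- A resource of color $i$ becomes $W_i-W_{i+1}$ disjoint copies of $G(t-W_{i+1})$.
- A candidate becomes a vertex with arcs to the roots of all copies in its $q$ resources.
- A *collector* of level $k\in\{1,\dots,j\}$ is a vertex in layer $e+1+k$. Its $t$ *ordinary* children are the roots of private copies of $G(t-m_k)$, padded $k$ times. For $k>1$, its *special* children are $m_k$ private collectors of level $k-1$. For $k=1$, they are all candidates of $m_1$ private clouds.

The root is a collector of level $j$. The depth is $e+1+j$, and the size is $O(t^{e+1+j})$.

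Suppose the formula is satisfiable. Choose one candidate per cloud, with disjoint resources. The resource of color $i$ supplies the children $c_s$ with $t-W_i\le s<t-W_{i+1}$, so each chosen candidate attains $\mathrm{rk}^*\ge t$. A collector uses special children for its top $m_k$ positions and ordinary children for the rest. So it too attains $\mathrm{rk}^*\ge t$.

Now suppose the formula is unsatisfiable, and fix a subtree. Regard candidates as having level $0$, and call a vertex of level $k$ *strong* if $\mathrm{rk}^*>(\alpha-\delta_k)t$.

Consider a candidate with fewer than $\zeta W_i/4$ children in its resource of color $i$. Its children of smaller colors have $\mathrm{rk}^*\le\alpha(t-W_i)+O(1)$. It has at most $W_{i+1}\le\zeta W_i/4+1$ children of larger colors. By (2), its $\mathrm{rk}^*$ is at most
$$\alpha(t-W_i)+\zeta W_i/2+O(1)\le\alpha t-\zeta W_q/2+O(1)\le(\alpha-\delta_0)t .$$
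Thus a strong candidate takes at least a $\zeta/4$ fraction of each of its resources. Each resource therefore serves at most $B$ strong candidates. By Lemma 1, there are at most $2\gamma\Pi$ strong candidates.

Next consider a collector of level $k$. All its children other than the strong special ones have $\mathrm{rk}^*\le\alpha t-\zeta\delta_{k-1}t+O(1)$. If fewer than $\zeta m_k/4$ special children are strong, (2) gives
$$\mathrm{rk}^*\le\alpha t-\tfrac34\zeta\delta_{k-1}t+O(1)\le(\alpha-\delta_k)t.$$
A strong root would therefore require $(\zeta/4)^j\Pi>2\gamma\Pi$ strong candidates. So the root is not strong, and we may take $\delta^*=\delta_j$. ∎

To obtain a tournament we must orient all remaining pairs. The size bound $At^e$ ensures that the new arcs are of little use.

*Proof of Theorem 1.* It suffices to prove the theorem with $2\zeta$ in place of $\zeta$, for $\zeta<1$. Choose $j>2c/\delta$. Finitely many applications of Lemma 2 give $\mathsf P(\zeta)$, with some constants $e$ and $A$. Let $h=\lceil AN^{2/j}\rceil$, which we may assume is large. Let $G=G(h)$, and let $v^*$ be its root.

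Add a player $z$ and enough *fillers* to reach $n=2^{h+1}$ players. Keep the arcs of $G$. In every other pair of gadget vertices from different layers, the lower layer wins. Fillers lose to sinks and beat all other gadget vertices. The player $z$ beats everyone except $v^*$. Orient the remaining pairs arbitrarily.

Suppose the formula is satisfiable, and take a subtree with $\mathrm{rk}^*(v^*)\ge h$. Assign height $h$ to $v^*$. Working downward, give each non-sink of assigned height $H$ children of assigned heights $0,\dots,H-1$, each at most the child's $\mathrm{rk}^*$. Give each sink of assigned height $H$ its own $2^H-1$ fillers. This produces a BA of height $h$ rooted at $v^*$. The other half of the bracket is won by $z$, who loses the final to $v^*$.

Suppose the formula is unsatisfiable. Only $v^*$ beats $z$, so deleting $z$ reduces the largest height attainable by $v^*$ by at most one. Let $\mathcal T$ be a BA in $T-z$ rooted at $v^*$, and write $\mathrm{ht}$ for heights in $\mathcal T$. Put $b=\lceil\zeta h/(4e+4)\rceil$, so that $2^b>|V(G)|$.

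*Claim. A gadget vertex in a layer $\ge i$ with $\mathrm{ht}\ge(i+1)b$ has at least $b^i$ sinks in its subtree.*

For $i=0$, the subtree contains a filler. The first filler on a downward path is the child of a sink. For $i\ge1$, the $b$ highest children have $\mathrm{ht}\ge ib$ and lie in layers $\ge i-1$, so induction proves the claim.

Let $\mathcal T'$ be the part of $\mathcal T$ reachable from $v^*$ along arcs of $G$. A child in $\mathcal T$ of a non-sink of $\mathcal T'$ is *irregular* if it is outside $\mathcal T'$ and has $\mathrm{ht}\ge(e+1)b$. The irregular children of the layer-$i$ vertices of $\mathcal T'$ lie in layers $\geq i$. They have equal depth in $\mathcal T$, so their subtrees are disjoint. By the claim, there are at most $Ah^e/b^i=O(h^{e-i})$ of them.

Working upward, call a non-sink of $\mathcal T'$ *spoiled* if at least $b$ of its children are irregular or spoiled. The number $s_i$ of spoiled vertices in layer $i$ satisfies $s_0=0$ and $s_i\le(O(h^{e-i})+s_{i-1})/b$. Hence $s_i=O(h^{e-i-1})$. In particular $s_e<1$, so $v^*$ is not spoiled.

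We show by induction that every unspoiled vertex $p$ in layer $i$ has $\mathrm{rk}^*(p)\ge\mathrm{ht}(p)-(e+1+i)b$ in $\mathcal T'$. This is trivial for sinks. For $i\ge1$ and $s\ge0$, at least $\mathrm{ht}(p)-s-(e+i)b$ children of $p$ have height at least $s+(e+i)b$. All but at most $b$ of these are unspoiled vertices of $\mathcal T'$, and so have $\mathrm{rk}^*\ge s$. Formula (1) completes the induction.

Thus $v^*$ wins at most $\zeta h+A+(2e+1)b+1\le2\zeta h$ matches in any bracket. The assumed algorithm now decides the formula in time $\mathrm{poly}(N)+2^{O(h^c)}=2^{O(N^\delta)}$. ∎

## 4 TVM on Acyclic Tournament Digraphs

In this section the players are $1,\dots,n$, and $u$ beats $v$ when $u>v$. The root of a BA is its largest member. So a match $(u,v,r)$ can occur only if $v\ge2^r$ and $u\ge2^{r+1}$, and we consider only such matches.

Call a match *loose* if $v\ge64\cdot2^r$, and *tight* otherwise. We round a linear program for the loose matches, and use dynamic programming for the tight ones.

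**Loose matches.** Introduce a variable $x_m\ge0$ for every match $m$. Require that each player's total mass in round $0$ be at most $1$. Require also that its total mass in round $r+1$ be at most its mass as a winner in round $r$. Every bracket gives a feasible solution. Let $x$ maximize the value of the loose matches, and call that value LP.

Let $\ell_r(t)$ and $c_r(t)$ be the masses of the round-$r$ matches whose loser, respectively winner, is at most $t$. Put
$$a_r=\ell_r+c_r,\qquad Z_r=\sum_{s>r}a_s,\qquad P_r=c_r+Z_r,\qquad\varepsilon=1/6 .$$
We have $c_r\le\ell_r$, $a_{r+1}\le c_r\le a_r/2$ and $a_0(t)\le t$. It follows that
$$Z_r\le2c_r,\qquad P_r\ge2a_{r+1}+Z_{r+1},\qquad 2a_0(t)+Z_0(t)\le3t.\tag{3}$$

**Lemma 3.** *In polynomial time we can find a set $\mathcal M$ of loose matches, of value at least $\mathrm{LP}/18$, with the following properties for all $r$ and $0\le t\le t'\le n$.*

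1. *No player has two matches in one round, or a match after a defeat.*
2. *In round $r$, at most $\varepsilon(\ell_r(t')-\ell_r(t))+2$ losers and at most $\varepsilon(c_r(t')-c_r(t))+2$ winners lie in $(t,t']$.*
3. *At most $\varepsilon(\ell_r(t)-c_r(t))+2$ matches $(u,v,r)$ satisfy $v\le t<u$.*

*Proof.* We use a consequence of the integrality of network flows (Budish et al. 2013). Given two laminar families of coordinate sets, a vector in $[0,1]^E$ can be written in polynomial time as a convex combination of 0/1 vectors. In each of these, the sum over every set in the families is the floor or ceiling of the original sum.

Apply this to $\varepsilon x$, restricted to the loose matches of round $r$. The first family contains, for every $t$, the set of matches with loser $t$ and the set with loser at most $t$. The second does the same for winners. We obtain a random set $\mathcal M_r$ in which each player wins at most once and loses at most once. It satisfies properties 2 and 3, since both concern differences of two prefix counts. Both properties survive the deletion of matches.

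Sample the sets $\mathcal M_r$ independently. Delete a match if one of its players loses in an earlier set $\mathcal M_s$. The constraints bound each player's total losing mass by $1$. So a sampled match survives with probability at least $1-2\varepsilon$, and the expected surviving value is at least $\mathrm{LP}/9$. This expectation is computable exactly, even after some of the sets are fixed. The method of conditional expectations therefore achieves it deterministically.

The surviving matches of each round form disjoint paths. Split them into two matchings and keep the more valuable one. ∎

**Lemma 4.** *A bracket containing $\mathcal M$ can be found in polynomial time.*

*Proof.* Define the nondecreasing function
$$\varphi(\xi)=\kappa(\xi)\,\xi-1,\qquad\kappa(\xi)=\frac1{16}+\sum_{i\ge0:\ 64\cdot2^i\le\xi}\frac{6+8i}{64\cdot2^i}\ \le\ \frac12 .$$
Let $\mathrm{err}(\xi)=3+4i$ for $64\cdot2^i\le\xi<64\cdot2^{i+1}$ with $i\geq0$, and $\mathrm{err}(\xi)=0$ for $\xi<64$. Then
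$$\tfrac12\varphi(\xi)-\tfrac12-\mathrm{err}(\xi)\ge\varphi(\xi/2).\tag{4}$$

We choose the pairings one round at a time. Let $N_r(t)$ count the players in $[1,t]$ who reach round $r$. We maintain that every player with a match of $\mathcal M$ in a round $\geq r$ reaches round $r$, and that
$$N_r(t)\ge\varepsilon\bigl(2a_r(t)+Z_r(t)\bigr)+\varphi(t/2^r)\qquad\text{for all }t\ge1.\tag{5}$$
For $r=0$ this follows from (3).

In round $r$, play the matches prescribed by $\mathcal M$. Call each other surviving player *waiting* if it has a later match in $\mathcal M$, and *free* otherwise. Scan these players in increasing order with a stack. A free player is pushed onto the stack. A waiting player pops the top player and beats it. At the end, pair the players left on the stack consecutively.

Let $F(t)$ count the players in $[1,t]$ who are waiting or win a prescribed match in round $r$. Let $X(t)$ count the prescribed round-$r$ matches with $v\le t<u$. The number of free players minus the number of waiting players in $[1,t]$ is
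$$g(t)=N_r(t)-X(t)-2F(t).$$

Fix $0\le t\le t'$ with $t'\ge1$, and put $\xi=t'/2^r$. A loose match of round $s$ involves only players $\ge64\cdot2^s$. Properties 2 and 3 therefore give
$$\tfrac12X(t')+F(t')-F(t)\le\tfrac{\varepsilon}{2}(\ell_r-c_r)(t')+\varepsilon\bigl(P_r(t')-P_r(t)\bigr)+\mathrm{err}(\xi).$$
Indeed, when $\xi\ge 64$, round $r$ contributes an error of at most $3$, and each of the $i$ relevant later rounds contributes at most $4$. When $\xi<64$, the left side is zero.

By (3), we also have $\frac12(2a_r+Z_r-\ell_r+c_r)\ge2c_r+\frac12Z_r\ge P_r$. Combining these two inequalities with (4) and (5) yields
$$F(t)+\tfrac12g(t')-\tfrac12\ \ge\ \varepsilon P_r(t)+\varphi(t'/2^{r+1}).\tag{6}$$

For $t=0$, this says $g(t')>-1$. So no waiting player finds the stack empty. Exactly $\min_{t'\ge t}g(t')$ free players in $[1,t]$ are never popped. Half of them, rounded down, advance by the consecutive pairing. Hence
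$$N_{r+1}(t)\ge F(t)+\tfrac12\min_{t'\ge t}g(t')-\tfrac12 .$$
Now (6), (3) and the monotonicity of $\varphi$ give (5) for $r+1$. ∎

**Tight matches.** The *slack* of $m=(u,v,r)$ is $\sigma(m)=\min\{v-2^r,\ u-2^{r+1}\}\ge0$. Matches $m=(u,v,r)$ and $m'=(u',v',r')$ with $r<r'$ *clash* if
$$u\ge2^{r'}\quad\text{and}\quad\sigma(m')<2^{r+2}.$$
A set of tight matches is *admissible* if its rounds are distinct and congruent modulo $6$, and no two of its members clash.

**Lemma 5.** *The tight matches of any bracket contain an admissible set with at least $1/1890$ of their value.*

*Proof.* The losers in round $r$ root disjoint BAs of size $2^r$. So at most $63$ matches per round are tight. Keep the best one in each round, and then the best residue class of rounds modulo $6$.

Suppose that two remaining matches $m,m'$ clash, in the notation above. We claim that $u<2^{r'+2}$ or $\sigma(m')\ge2^r$. Assume that neither holds. Let $t\in\{v',u'\}$ attain the minimum in $\sigma(m')$. Let $U$ be the sub-bracket won by $t$, of size $2^{r'}$ if $t=v'$ and of size $2^{r'+1}$ if $t=u'$. Then $t=|U|+\sigma(m')<2^{r'+2}\le u$.

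The sub-bracket of size $2^r$ won by $v$ consists of players at most $v<2^{r'}\le t$. It is disjoint from $U$, since otherwise $U$ would also contain $v$'s next opponent $u>t$. Hence $t\ge|U|+2^r$, which contradicts $\sigma(m')<2^r$.

So every clash satisfies $2^{r'}\le u<2^{r'+2}$ or $2^r\le\sigma(m')<2^{r+2}$. Within the residue class, the first condition determines $m'$ from $m$, and the second determines $m$ from $m'$. Any $k$ matches therefore span at most $2k$ clashes, so the clash graph is $5$-colorable. Keep its best color class. The total loss is $63\cdot6\cdot5=1890$. ∎

**Lemma 6.** *Every admissible set extends to a bracket in polynomial time.*

*Proof.* Let the matches be $m_i=(u_i,v_i,r_i)$, in increasing order of round. We maintain a partition of the players into BAs, initially singletons. Before step $i$, two conditions hold:

- every player of $m_i,m_{i+1},\dots$ is a root;
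- every non-singleton BA was created in some step $j<i$, has root $u_j$, and has size $2^{r_j+1}$.

Write $m_i=(u,v,r)$. The non-singleton BAs have fewer than $2^r/16$ players in total. All players of later matches are at least $2^{r+6}>v$.

Let $t\in\{v,u\}$. If $j<i$ and $u_j>t$, then $u_j\ge2^r$, so $2^{r_j+2}\le\sigma(m_i)$ because there is no clash. Summing a geometric series, the non-singleton BAs with root above $t$ contain at most $\sigma(m_i)$ players. Therefore the BAs with root at most $v$ cover at least $2^r$ players. Those with root at most $u$ cover at least $2^{r+1}$.

Take the BA of $v$, all other non-singleton BAs with root below $v$, and enough singletons below $v$ to reach exactly $2^r$ players. By Observation 1, they merge into a BA of height $r$, whose root is $v$.

If $u<2^{r+6}$, do the same for $u$ with the remaining BAs. This touches no player of a later match. If $u\ge2^{r+6}$, complete the BA of $u$ to size $2^r$ using only singletons below $u$ that occur in no later match. At most $(\log u)/3$ players below $u$ occur in later matches. So at least $u-1-2^{r+1}-(\log u)/3\ge2^r$ such singletons are available.

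Joining the two BAs realizes $m_i$ and preserves both conditions. After the last step, apply Observation 1. ∎

**Lemma 7.** *A most valuable admissible set can be found in polynomial time.*

*Proof.* Fix a residue class. Associate with $m=(u,v,r)$ the interval of rounds
$$I(m)=\{s<r:\sigma(m)<2^{s+2}\}\cup\{r\}\cup\{s>r:2^s\le u\}.$$
Say that $m$ *covers* $m'$ if the round of $m'$ lies in $I(m)$. Two matches share a round or clash exactly when they cover each other. So we seek a maximum-weight independent set in a max point-tolerance graph. Catanzaro et al. (2017) solve this by dynamic programming, and we include the short argument.

In a nonempty admissible set, let $m$ be the latest member that no earlier member covers. Suppose that a later member $m'$ covers $m$. By the choice of $m$, some $m''$ earlier than $m'$ covers $m'$. Then either $m''$ is earlier than $m$ and covers it, or $m'$ and $m''$ cover each other. Both are impossible, so no other member covers $m$.

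Let $f(a,b)$ be the best value of an admissible set whose intervals lie in $(a,b)$. By the above, $f(a,b)$ is the maximum of $0$ and of $w(m)+f(a,r)+f(r,b)$, over all $m=(u,v,r)$ in the class with $I(m)\subseteq(a,b)$. The answer is $f(-1,L)$. ∎

**Theorem 2.** *On acyclic tournament digraphs, TVM has a deterministic polynomial-time $1908$-approximation. For round-oblivious values, it has a $24$-approximation.*

*Proof.* Lemmas 3 and 4 recover at least $1/18$ of the loose value of an optimal bracket. Lemmas 5–7 recover at least $1/1890$ of its tight value. The better of the two brackets has value at least $\mathrm{OPT}/1908$.

Now let the values be round-oblivious. Take the matches of an optimal bracket in rounds $r\ge6$, and move each of them six rounds earlier. They all become loose, and they form a feasible solution of the linear program. Each of the first six rounds is worth at most a maximum-weight matching, which can be played in round $0$. The better of this matching and the bracket of Lemma 4 has value at least $\mathrm{OPT}/(6+18)$. ∎

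## 5 TVM on Arbitrary Tournament Digraphs

Now let $T$ be arbitrary, with round-oblivious values $w(u,v)$. A match may be moved to an earlier round at no cost. So if a fractional solution gives its loser height $h$, we only try to give that player height $\lfloor h/R\rfloor$, where $R$ will be the approximation ratio up to a constant.

We find the required opponents by growing random trees from a linear program. The program controls collisions only along paths of length $D$. After every $D$ steps the process therefore jumps: a player draws its opponents from all the fractional mass that it beats. In a tournament, almost all players beat enough mass for this to work.

Fix an integer $D\ge1$, and set
$$\lambda=\lfloor\log L\rfloor+1,\qquad\Gamma=8\lambda,\qquad\beta=\frac1{200\Gamma},\qquad Q=\frac{8L\,\Gamma^D}{\beta^{D+1}},$$
$$R=\bigl\lceil\Gamma\,(60000\,LQ)^{1/D}\bigr\rceil,\qquad\theta=\Gamma/R .$$
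Then $R=O(L^{3/D}\lambda^3)$, and
$$6LQ\,\theta^D\le10^{-4},\qquad40L^2\theta^D\le\beta^{D+1},\qquad\theta\le\beta.\tag{7}$$

**The linear program.** A *state* is a pair $(v,h)$ consisting of a player and a height $0\le h\le L$. A *path* is a sequence of states with at most $D$ steps, in which heights strictly decrease and each player beats the next. There is a variable $x_\pi\ge0$ for every path $\pi$. We write $y(v,h)$ for the variable of the path consisting of the single state $(v,h)$. The constraints are as follows.

- (L1) $\sum_hy(v,h)=1$ for every $v$.
- (L2) If $\pi$ has fewer than $D$ steps and ends at height $h$, then $\sum_zx_{\pi\circ(z,h')}=x_\pi$ for every $h'<h$.
- (L3) For every $\pi$ and every player $z$, the extensions of $\pi$ that end at $z$ have total mass at most $x_\pi$.
- (L4) For every $a\le D$, the paths with $a$ steps that end at $(v,h)$ have total mass at most $y(v,h)$.

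Put $x(u,v,h)=\sum_{h'>h}x_{((u,h'),(v,h))}$, and maximize $\sum w(u,v)\,x(u,v,h)$. The downward paths of a spanning BA give a feasible 0/1 solution, so the optimum is at least OPT. Fix an optimal solution. It satisfies
$$\sum_vx(u,v,h)\le1,\qquad\sum_ux(u,v,h)\le y(v,h).\tag{8}$$

Let $Y(v,h)=\sum_{z:(v,z)\in A(T)}y(z,h)$ be the mass of height $h$ that $v$ beats.

**Lemma 8.** *For every $h$ and $t>0$, the states $(v,h)$ with $Y(v,h)<t$ have total $y$-mass at most $2t+1$. Consequently, $\sum_{v:\,Y(v,h)\ge1}y(v,h)/Y(v,h)\le5L$.*

*Proof.* Let $\mu$ be that mass. Every two players are joined by an arc, and $y\le1$. Summing $y\cdot Y$ over these states therefore gives $\mu t\ge(\mu^2-\mu)/2$. For the second statement, each of the $L$ ranges $2^i\le Y<2^{i+1}$ contributes at most $(2^{i+2}+1)/2^i\le5$. ∎

**Random trees.** Each node $p$ of a random tree carries a state $(v,h)$. Its *target* is $g(p)=\lfloor h/R\rfloor$. Different nodes may carry the same player. The tree is divided into *phases*, and the root starts the first one. Let $\pi$ be the path of states from the start of the current phase to $p$.

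Every non-root node has a *scale*. For a descendant $q$ of $p$, let $\nu(p,q)$ be the product of the reciprocal scales on the path from $p$ to $q$, excluding $p$. The children of $p$ are drawn independently, as follows.

- **Direct step**, if $\pi$ has fewer than $D$ steps. For every power of two $m\le g(p)$, create $8m$ children of scale $m$. Each picks a uniform integer $h'\in[h-Rm,h)$, and then picks a player $z$ with probability $x_{\pi\circ(z,h')}/x_\pi$. Its state is $(z,h')$.
- **Jump**, if $\pi$ has $D$ steps. Let $p_0$ be the start of the phase. If $Y(v,h)<Q/\nu(p_0,p)$, then $p$ is *weak* and has no children. Otherwise, create $8L$ children of scale $L$. Each picks a player $z$ beaten by $v$ with probability $y(z,h)/Y(v,h)$, and starts a new phase in state $(z,h)$.

The depth is bounded, because direct steps lower the height and jumps are never consecutive.

For a set $X$ of nodes, let $\Phi_p(X)$ be the sum of $\nu(p,q)$ over the proper descendants $q$ of $p$ in $X$. The descendants at distance $d$ from $p$ have total $\nu$-weight at most $\Gamma^d$.

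We say that a random set of nodes has *intensity* at most $\rho$ if the expected number of its nodes in each state $(v,h)$ is at most $\rho\,y(v,h)$. By (L1), it then contains each player at most $\rho$ times in expectation. Probabilities concerning the subtree of a node are always conditioned on the path from the root to that node.

**Lemma 9.**

1. *If a set of phase starts has intensity at most $\rho$, their descendants at distance $a$ have intensity at most $\rho\beta^a$.*
2. *For every node $p$, every $a\ge1$ and every player $z$, the expected number of descendants of $p$ at distance $a$ that carry $z$ is at most $\beta^a$.*

*Proof.* In a direct step, a single scale produces a given extension $\pi'$ of $\pi$ at most $(8/R)\,x_{\pi'}/x_\pi$ times in expectation. All scales together produce it at most $\theta\,x_{\pi'}/x_\pi$ times. Within one phase, the two statements therefore follow from (L4) and (L3), even with $\theta$ in place of $\beta$.

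A node that jumps has $Y\ge Q\ge1$. In statement 1, Lemma 8 and (7) bound the intensity of the next phase starts by
$$\rho\,\theta^D\cdot8L\cdot5L\le\rho\beta^{D+1}.$$
Iterating over the phases proves statement 1.

For statement 2, let $p_0$ be the start of $p$'s phase. The children of a jumping node $q$ in this phase have intensity at most $8L\,\nu(p_0,q)/Q$. So the next phase starts below $p$ have intensity at most $8L\Gamma^D/Q=\beta^{D+1}$. They lie at distance at most $D+1$ from $p$, and statement 1 covers all later nodes. ∎

For a phase starting at a node $p$ in state $(v,h)$, let $\omega(v,h)$ be the expected value of $\Phi_p(\text{weak nodes of this phase})$. Call the state *bad* if $\omega(v,h)>1/100$.

**Lemma 10.** *The bad states have total $y$-mass at most $1/100$.*

*Proof.* Start a phase in each state $(v,h)$ with probability $y(v,h)$. Fix a sequence of $D$ scales with product $S$. As in Lemma 9, the nodes reached by this sequence have intensity at most $(8/R)^D$. Each has weight $1/S$, and is weak only if $Y<QS$. By Lemma 8, such states have mass at most $(L+1)(2QS+1)\le6LQS$.

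There are at most $\lambda^D$ sequences. Hence $\sum y(v,h)\,\omega(v,h)\le6LQ\theta^D\le10^{-4}$ by (7), and the lemma follows. ∎

**Resolving collisions.** When two nodes in different branches carry the same player, we discard the shallower one, or both if their depths are equal. The point is that a node at distance $d$ is then discarded with probability $O(\beta^d)$, while the total weight at that distance is only $\Gamma^d$.

Let $X_p$ contain each proper descendant $q$ of $p$ whose player also appears, at the same or greater depth, in the subtree of a different child of $p$. If $p$ starts a phase, add the weak nodes of that phase to $X_p$. Working upward, call $p$ *healthy* if

- (H1) its player does not reappear below it;
- (H2) $\Phi_p(X_p)\le1$;
- (H3) for every scale $m$ among its children, at least $4m$ children of scale $m$ are healthy.

**Lemma 11.** *A node is healthy with probability at least $0.95$, unless it starts a phase in a bad state.*

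*Proof.* We use induction on the largest possible depth of the subtree. By Lemma 9, (H1) fails with probability at most $2\beta<0.01$.

The subtrees of different children are independent. Condition on one of them. By Lemma 9, each of its nodes at distance $d$ from $p$ is put into $X_p$ by a collision with probability at most $\sum_{a\ge d}\beta^a\le2\beta^d$. Thus
$$\mathbb E\,\Phi_p(X_p)\le\sum_{d\ge1}2(\Gamma\beta)^d+0.01<0.03,$$
and (H2) fails with probability below $0.03$.

A child created by a jump has a bad state with probability at most $0.01$, by Lemma 10 and $Y\ge1$. So each child is unhealthy with probability at most $0.06$, independently of the others. Condition (H3) therefore fails with probability at most $\sum_{m\ge1}2^{8m}\,0.06^{4m}<0.01$. ∎

**Lemma 12.** *Let $p$ be healthy, and let $X$ be a set of nodes with $p\notin X$ and $\Phi_p(X)\le1$. If $p$ does not start a phase, assume also that $X$ contains all weak nodes of its phase at or below $p$. Then we can efficiently find a subtree rooted at $p$ that avoids $X$, carries distinct players, and has $\mathrm{rk}(p)\ge g(p)$.*

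*Proof.* We use induction from the leaves. The hypotheses imply that $p$ is not weak. Put $X'=X\cup X_p$. Writing $m(c)$ for the scale of $c$, we have
$$2\ge\Phi_p(X')=\sum_{c\text{ child of }p}\frac{\mathbf 1[c\in X']+\Phi_c(X')}{m(c)} .$$
So at most $2m$ children of scale $m$ belong to $X'$ or have $\Phi_c(X')>1$. By (H3), at least $2m$ children of scale $m$ satisfy the hypotheses of the lemma with $X'$. Attach their subtrees to $p$. The players are distinct by induction, by (H1), and because $X_p$ is avoided.

If $p$ jumps, it now has at least $2L\ge g(p)$ children of rank at least $g(p)$. Otherwise, let $1\le i\le g(p)$, and let $m$ be the largest power of two not exceeding $i$. At least $2m>i$ attached children have scale $m$, and hence rank at least $g(p)-m\ge g(p)-i$. In both cases, (1) gives $\mathrm{rk}(p)\ge g(p)$. ∎

**Theorem 3.** *For every $D\ge1$, TVM with round-oblivious values has a randomized algorithm that runs in expected time $n^{O(D)}$, times a polynomial in the input size, and returns a bracket of expected value*
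$$\Omega\!\left(\frac{\mathrm{OPT}}{(\log n)^{3/D}(\log\log n)^3}\right).$$

Taking $D>3/\varepsilon$ gives ratio $O((\log n)^\varepsilon)$ in polynomial time. Taking $D=\lceil\log\log n\rceil$ gives ratio $O((\log\log n)^3)$.

The algorithm solves the linear program, sets $\rho=1/(100R)$, and proceeds as follows.

1. Select each triple $(u,v,h)$ independently with probability $\rho\,x(u,v,h)$. Grow a random tree from the state $(v,h)$ for each selected triple.
2. Let $X$ be the set of nodes whose player appears at the same or greater depth in another tree.
3. Declare a selected triple $(u,v,h)$, with root $p$, *successful* if all of the following hold:
   - (a) $p$ is healthy;
   - (b) $p\notin X$ and $\Phi_p(X)\le1$;
   - (c) no node of any tree carries $u$;
   - (d) no other selected triple has the same $u$ and the same $\lfloor h/R\rfloor$.
4. For each $u$, sort its successful triples by $\lfloor h/R\rfloor$ and number them $0,1,2,\dots$. From the tree of triple number $i$, extract a BA of height $i$ rooted at its player $v$, and attach it below $u$.
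5. Extend the resulting BAs to a bracket.

*Proof of correctness.* By (d), triple number $i$ has $\lfloor h/R\rfloor\ge i$. So Lemma 12 provides the BA required in Step 4. BAs from different trees are disjoint because they avoid $X$. By (c), none of them contains the winner of a successful triple. Step 4 thus produces disjoint BAs, and by Observation 1 the bracket contains a match between $u$ and $v$ for every successful triple. These matches are distinct.

By (8), the roots have intensity at most $\rho$. By Lemma 9, the nodes at depth $a$ have intensity at most $\rho\beta^a$. In particular, the expected number of nodes is at most $n$, and the running time is dominated by the linear program.

Condition on the selection of a triple $(u,v,h)$ whose state $(v,h)$ is not bad. The other trees are independent of its tree. We bound the four failure probabilities.

- Condition (a) fails with probability at most $0.05$, by Lemma 11.
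- A node at depth $d$ lies in $X$ with probability at most $2\rho\beta^d$. So (b) fails with probability at most $\sum_{d\ge0}2\rho(\Gamma\beta)^d\le3\rho$.
- Condition (c) fails with probability at most $2\rho+2\beta$, by Lemma 9 and $u\neq v$.
- Condition (d) fails with probability at most $R\rho=0.01$, by (8).

Hence the triple succeeds with probability at least $1/2$.

By (8) and Lemma 10, the triples with a bad state have total mass at most $1/100$. Any single match can be played in round $0$, so $w(u,v)\le\mathrm{OPT}$ for every arc. These triples therefore contribute at most $\mathrm{OPT}/100$ to the linear program. The expected value of the bracket is at least
$$\frac\rho2\cdot0.99\,\mathrm{OPT}=\Omega(\mathrm{OPT}/R).\qquad∎$$

## 6 Future Work

1. Theorems 1 and 3 leave a gap between unbounded ratios and ratios below every power of $\log n$. Can $(\log\log n)^{O(1)}$ be achieved in polynomial time?
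2. What is the best constant on acyclic digraphs? Most of the ratio $1908$ comes from the crude selection in Lemma 5.
3. Does round-oblivious TVM have a constant ratio, independent of $k$, in time $f(k)\,n^{O(1)}$, where $k$ is the feedback arc set number?
4. Our algorithms assume deterministic outcomes. Can a sublogarithmic ratio be achieved for the expected value when outcomes are random?

## References

- H. Aziz, S. Gaspers, S. Mackenzie, N. Mattei, P. Stursberg and T. Walsh. Fixing a balanced knockout tournament. AAAI 2014.
- M. Bafna, D. Minzer and N. Vyas. Quasi-linear size PCPs with small soundness from HDX. arXiv:2407.12762, 2024.
- É. Bamas and L. Rohwedder. Better trees for Santa Claus. STOC 2023; arXiv:2211.14259.
- M. Bateni, M. Charikar and V. Guruswami. MaxMin allocation via degree lower-bounded arborescences. STOC 2009.
- U. Bhaskar, J. Chaudhary and P. Dey. Maximizing value in Challenge the Champ tournaments. arXiv:2502.12569, 2025.
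- E. Budish, Y.-K. Che, F. Kojima and P. Milgrom. Designing random allocation mechanisms: theory and applications. *American Economic Review* 103, 2013.
- D. Catanzaro, S. Chaplick, S. Felsner, B. V. Halldórsson, M. M. Halldórsson, T. Hixon and J. Stacho. Max point-tolerance graphs. *Discrete Applied Mathematics* 216, 2017.
- J. Chaudhary, H. Molter and M. Zehavi. How to make knockout tournaments more popular? AAAI 2024; arXiv:2309.09967.
- D. Dagaev and A. Suzdaltsev. Competitive intensity and quality maximizing seedings in knock-out tournaments. *Journal of Combinatorial Optimization* 35, 2018.
- S. Gupta, R. Sridharan and P. Strulo. An exercise in tournament design: when some matches must be scheduled. AAAI 2024; arXiv:2402.06538.
- S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. *Bulletin of the AMS* 43, 2006.
- J. Lang, M. S. Pini, F. Rossi, K. B. Venable and T. Walsh. Winner determination in sequential majority voting. IJCAI 2007.
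- D. Moshkovitz and R. Raz. Two-query PCP with subconstant error. *Journal of the ACM* 57, 2010.
- M. S. Ramanujan and S. Szeider. Rigging nearly acyclic tournaments is fixed-parameter tractable. AAAI 2017.
- V. Vassilevska Williams. Fixing a tournament. AAAI 2010.
- M. Zehavi. Tournament fixing parameterized by feedback vertex set number is FPT. AAAI 2023.
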